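\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Endol}{endol}
\newcommand{\Mod}{\textup{-Mod}}
\newcommand{\fmod}{\textup{-mod}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tF}{\widetilde{\mathcal{F}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\free}{k\langle x,y\rangle}

\begin{document}
\title{\bf A short proof of the theorem on generic modules
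for categories of $\Delta$-filtered modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification}: 16G60, 16G70, 16G20.}
\footnotetext{\emph{Keywords and phrases}: generic modules, homological systems,
quasi-hereditary algebras, tameness, Harada--Sai lemma.}

\begin{abstract}
Bautista, P\'erez, and Salmer\'on proved that the category $\F(\Delta)$ of a
finite homological system over an algebraically closed field is tame exactly
when it is generically tame, and that its one-parameter families then come from
its generic modules. We give a short proof which uses no ditalgebras with
relations. In the non-wild case, and for bounded endolength, the Harada--Sai
lemma reduces each step of an induction along the preorder to the extensions
between sums of summands of two fixed finite-dimensional modules. The classical
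theory of Drozd and Crawley-Boevey applies directly to these extensions.
\end{abstract}

\section{Introduction}

We work over an algebraically closed field $k$, and unadorned tensor products
are taken over $k$. If $R$ is a $k$-algebra, $R\Mod$ and $R\fmod$ stand for the
categories of all left $R$-modules and of the finite-dimensional ones. The
letter $\Lambda$ is reserved for a finite-dimensional algebra.

The \emph{endolength} $\Endol(M)$ of a module $M$ is its length over its own
endomorphism algebra. A $\Lambda$-module is \emph{generic} if it is
indecomposable, infinite-dimensional, and of finite endolength. Crawley-Boevey
showed in \cite{CB2} that the generic modules detect whether $\Lambda$ is tame
and, if it is, govern its one-parameter families. Our subject is the analogous
result for filtered modules, due to Bautista, P\'erez, and Salmer\'on
\cite{BPS3}. We need some terminology from \cite{MSX}, \cite{BPS2}, and
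\cite{BPS3} to state it.

\begin{definition}
A \emph{homological system} $(\cP,\leq,\{\Delta_u\}_{u\in\cP})$ for $\Lambda$ is
a family of pairwise non-isomorphic indecomposables $\Delta_u\in\Lambda\fmod$,
indexed by a finite preordered set, such that
\begin{enumerate}
\item $\Hom_\Lambda(\Delta_u,\Delta_v)=0$ unless $u\leq v$;
\item $\Ext^1_\Lambda(\Delta_u,\Delta_v)=0$ unless $u\leq v$ and $v\not\leq u$.
\end{enumerate}
The full subcategory $\tF(\Delta)$ of $\Lambda\Mod$ consists of the modules with
a finite filtration whose factors are direct sums, possibly infinite, of modules
$\Delta_u$. Its finite-dimensional objects form $\F(\Delta)$. The generic
$\Lambda$-modules which lie in $\tF(\Delta)$ are the \emph{generic modules for
$\F(\Delta)$}.
\end{definition}

A \emph{rational algebra} is a localization $k[x]_f$ with $f\neq0$. ``Almost
every'' allows finitely many exceptions up to isomorphism. A functor $H$
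\emph{preserves isoclasses} if $H(N)\cong H(N')$ implies $N\cong N'$.

\begin{definition}
The category $\F(\Delta)$ is called:
\begin{enumerate}
\item \emph{tame} if, for each $d$, there are finitely many rational algebras
$\Gamma_j$ and $\Lambda$-$\Gamma_j$-bimodules $Z_j$, free of finite rank over
$\Gamma_j$, such that almost every $d$-dimensional indecomposable of
$\F(\Delta)$ is isomorphic to some $Z_j\otimes_{\Gamma_j}S$ with $S$ simple;
\item \emph{wild} if some $\Lambda$-$\free$-bimodule $C$, free of finite rank
over $\free$, gives a functor $C\otimes_{\free}-:\free\fmod\to\F(\Delta)$ which
preserves isoclasses and indecomposability;
\item \emph{generically tame} if, for each $d$, the generic modules for
$\F(\Delta)$ of endolength $d$ fall into finitely many isoclasses.
\end{enumerate}
\end{definition}

Fix an arbitrary homological system for $\Lambda$. We prove the following two
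statements, which contain the main results \cite[(1.4) and (1.5)]{BPS3} together
with the tame-wild dichotomy of \cite{BPS2}.

\begin{theorem}\label{T:realization}
Suppose that $\F(\Delta)$ is not wild. For every generic module $G$ for
$\F(\Delta)$, there are a rational algebra $\Gamma_G$ and a
$\Lambda$-$\Gamma_G$-bimodule $Z_G$ such that:
\begin{enumerate}
\item $Z_G$ is free of rank $\Endol(G)$ over $\Gamma_G$, and
$G\cong Z_G\otimes_{\Gamma_G}k(x)$;
\item $Z_G\otimes_{\Gamma_G}-$ maps $\Gamma_G\Mod$ into $\tF(\Delta)$ and
preserves isoclasses and indecomposability;
\item $Z_G\otimes_{\Gamma_G}-$ sends the almost split sequences of
$\Gamma_G\fmod$ to almost split sequences of $\F(\Delta)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:main}
The category $\F(\Delta)$ is generically tame iff it is tame iff it is not wild.
When this holds, choose a bimodule $Z_G$ as in (\ref{T:realization}) for each
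$G$. Then, for every $d$, almost every indecomposable of $\F(\Delta)$ of
dimension at most $d$ is isomorphic to $Z_G\otimes_{\Gamma_G}N$, where $G$ is a
generic module for $\F(\Delta)$ with $\Endol(G)\leq d$ and $N\in\Gamma_G\fmod$
is indecomposable.
\end{theorem}

The proof in \cite{BPS3} replaces the given system by an admissible one, using
\cite{MSX}. It then presents $\F(\Delta)$ by a ditalgebra with relations, which
is built in \cite{BPS1}, after \cite{KKO}, from the $A_\infty$-structure of a
Yoneda algebra. The reduction theory developed for such ditalgebras in
\cite{BPS2} is extended to bimodules, and the outcome is carried back through
three equivalences of categories of infinite-dimensional modules. The last step
of that reduction is the classical theorem of Drozd and Crawley-Boevey on
ditalgebras \emph{without} relations, recalled in (\ref{T:classical}). We keep
this classical theorem and dispense with the other steps. No result of
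\cite{BPS1}, \cite{BPS2}, \cite{BPS3}, \cite{KKO}, or \cite{MSX} is used.

Our argument adds the modules $\Delta_u$ one equivalence class of $\cP$ at a
time. Let $D$ be the sum of the modules being added. Unless $\F(\Delta)$ is
wild, $\Ext^1_\Lambda(D,-)$ vanishes on almost all of the earlier
indecomposables of each dimension, see (\ref{P:finite}). Hence it vanishes on
all of the earlier generic modules. So there is a single finite-dimensional
module $X$ such that every new indecomposable of bounded endolength is an
extension of a sum of summands of $D$ by a sum of summands of $X$. The cocycles
which describe such extensions form a vector space, and so no relations appear.

Several ingredients have precedents. An induction on the classes of $\cP$ is
carried out for ditalgebras in \cite{BPS2} and \cite{BPS3}. The idea of making
an infinite subspace problem finite in each dimension is modelled on the passage
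from subspaces to modules in \cite{GNRSV}. The construction in (\ref{P:dit}) is
the usual one for a bimodule problem with a derivation, see \cite{D} and
\cite{CBm}. Lemma (\ref{L:test}) is a quantitative form of Ringel's theorem on
approximations \cite{Rin}. Passing from the mouth of a tube to the whole tube,
as in (\ref{L:tube}), goes back to \cite{CB1}, see also \cite[\S32]{BSZ}.

\section{Extensions and wildness}

For $X\in\Lambda\fmod$, let $\Add X$ be the class of all direct sums of copies
of indecomposable summands of $X$. The pushout and the pullback of an extension
$\xi$ are written $g\xi$ and $\xi f$.

\begin{remark}\label{R:standard}
We use the following standard facts.
\begin{enumerate}
\item $\Add X$ is closed under direct summands, see \cite[(26.6)]{AF}.
\item If $X,Y\in\Lambda\fmod$ and $V,V'$ are any vector spaces, then
$$\Ext^j_\Lambda(Y\otimes V,X\otimes V')=
\Ext^j_\Lambda(Y,X)\otimes\Hom_k(V,V')\quad\text{for } j=0,1.$$
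\item A module of endolength at most $d$ is a direct sum of indecomposables of
endolength at most $d$, and these have local endomorphism algebras, see
\cite[\S4]{CB3}. The endolength of a finite-dimensional indecomposable is its
dimension, since $k$ is algebraically closed.
\item (Harada--Sai) Any composition of $2^d$ non-isomorphisms between
indecomposables of dimension at most $d$ is zero, see \cite[VI.1]{ARS}.
\end{enumerate}
\end{remark}

\begin{remark}\label{R:bar}
Let $H$ be an additive functor between module categories. Suppose that there are
additive maps $\Hom(HN,HN')\to\Hom(N,N')$, $f\mapsto\bar f$, compatible with
composition, such that $\overline{H(g)}=g$ and every endomorphism $f$ with
$\bar f=0$ is nilpotent. Then $H$ clearly preserves isoclasses. It preserves
indecomposability, because an idempotent $f$ with $\bar f\in\{0,1\}$ is $0$ or
$1$. Moreover, $f$ is a retraction whenever $\bar f$ is: if $\bar fg=1$, then
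$1-fH(g)$ is nilpotent.
\end{remark}

Call $u,v\in\cP$ equivalent if $u\leq v\leq u$. Number the equivalence classes
$\cP_1,\dots,\cP_n$ so that $u\in\cP_i$, $v\in\cP_j$, and $u\leq v$ imply
$i\geq j$. The modules $D_i:=\bigoplus_{u\in\cP_i}\Delta_u$ then satisfy
$$\Hom_\Lambda(D_j,D_i)=0\ \text{ for } j<i,\qquad
\Ext^1_\Lambda(D_j,D_i)=0\ \text{ for } j\leq i.$$
Define $\tF_i$ and $\F_i$ as we defined $\tF(\Delta)$ and $\F(\Delta)$, but using
only the summands of $D_1,\dots,D_i$. These categories are closed under
extensions, $\tF_0=0$, and $\tF_n=\tF(\Delta)$.

\begin{lemma}\label{L:sub}
Let $i\geq1$. Each $M\in\tF_i$ has a submodule $M^\circ\in\tF_{i-1}$ with
$M/M^\circ\in\Add D_i$. Every morphism from an object of $\tF_{i-1}$ to $M$ has
its image in $M^\circ$, so $M^\circ$ is unique and stable under
$\End_\Lambda(M)$. The category $\tF_i$ is closed under direct summands.
\end{lemma}

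\begin{proof}
Refine a filtration of $M$ until each factor lies in a single $\Add D_j$. If a
factor in $\Add D_i$ lies immediately below a factor in $\Add D_j$, the extension
they form splits. So we can interchange them if $j<i$, and merge them if $j=i$.
Finitely many such moves produce $M^\circ$. The second assertion holds because
there are no non-zero morphisms from $\tF_{i-1}$ to $\Add D_i$. If $L$ is a
summand of $M$, it follows that $L\cap M^\circ$ and $L/(L\cap M^\circ)$ are
summands of $M^\circ$ and $M/M^\circ$. Hence $L\in\tF_i$, by induction on $i$.
\end{proof}

\begin{definition}
A \emph{wild bimodule} for a full subcategory $\mathcal C$ of $\Lambda\Mod$ is a
$\Lambda$-$\free$-bimodule $C$, free of finite rank over $\free$, such that
$C\otimes_{\free}-$ maps all of $\free\Mod$ into $\mathcal C$ and sends
non-isomorphic indecomposables to non-isomorphic indecomposables.
\end{definition}

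\begin{proposition}\label{P:finite}
Suppose that $\tF(\Delta)$ has no wild bimodule, and fix $i\geq1$ and $d$. Then
$\Ext^1_\Lambda(D_i,X)=0$ for almost every indecomposable $X\in\F_{i-1}$ of
dimension at most $d$.
\end{proposition}

\begin{proof}
Otherwise there are an indecomposable summand $Y$ of $D_i$ and an infinite set
$\mathcal X$ of pairwise non-isomorphic indecomposables $X\in\F_{i-1}$ with
$\dim_kX\leq d$ and $\Ext^1_\Lambda(Y,X)\neq0$. For $X\in\mathcal X$, put
\begin{align*}
E^0(X)&:=\Ext^1_\Lambda(Y,X)\big/\Ext^1_\Lambda(Y,X)\rad\End_\Lambda(Y),\\
E^{t+1}(X)&:=\textstyle\sum_{X'\in\mathcal X}\rad(X',X)E^t(X'),
\end{align*}
where $\rad(X',X)$ is the space of non-isomorphisms. This is a descending chain
of subspaces. We have $E^0(X)\neq0$ by Nakayama's lemma, and $E^{2^d}(X)=0$ by
the Harada--Sai lemma. Since $\mathcal X$ is infinite, there are one value of
$t$ and five different modules $X_1,\dots,X_5\in\mathcal X$ with
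$E^t(X_j)\neq E^{t+1}(X_j)$. Choose derivations
$\epsilon_j:\Lambda\to\Hom_k(Y,X_j)$ whose classes
$[\epsilon_j]\in\Ext^1_\Lambda(Y,X_j)$ map into
$E^t(X_j)\setminus E^{t+1}(X_j)$.

For $N\in\free\Mod$, consider the five linear maps $N^2\to N$ given by
$$a_1=(1,0),\quad a_2=(0,1),\quad a_3=(1,1),\quad a_4=(1,x),\quad a_5=(1,y).$$
The derivation $(\epsilon_j\otimes a_j)_j$ defines an extension
$$0\to\textstyle\bigoplus_jX_j\otimes N\to C(N)\to Y\otimes N^2\to0$$
in $\tF_i$. Here $C(N)=C\otimes_{\free}N$, where $C:=C(\free)$ is free of finite
rank over $\free$.

Since $\Hom_\Lambda(X_j,Y)=0$, any morphism $f:C(N)\to C(N')$ induces morphisms
$f_{jl}:X_l\otimes N\to X_j\otimes N'$ and $f_0:Y\otimes N^2\to Y\otimes N'^2$.
They satisfy
$$\textstyle\sum_lf_{jl}\,([\epsilon_l]\otimes a_l)=([\epsilon_j]\otimes a_j)\,f_0
\quad\text{in }\Ext^1_\Lambda(Y,X_j)\otimes\Hom_k(N^2,N').$$
Modulo tensors whose first factor is a non-isomorphism, we have
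$f_{jl}\equiv0$ for $j\neq l$, $f_{jj}\equiv1\otimes\bar f_j$, and
$f_0\equiv1\otimes\bar f_0$, for unique linear maps $\bar f_0,\dots,\bar f_5$.
Project the first factor of the displayed equation to $E^0(X_j)/E^{t+1}(X_j)$.
The non-isomorphisms contribute nothing, while $[\epsilon_j]$ survives. Hence
$\bar f_ja_j=a_j\bar f_0$ for $j=1,\dots,5$. These equations say that
$\bar f_1,\dots,\bar f_5$ are one and the same $\free$-morphism
$\bar f:N\to N'$, and that $\bar f_0=\bar f\oplus\bar f$.

An endomorphism $f$ with $\bar f=0$ is nilpotent on both ends of the extension,
so it is nilpotent. By (\ref{R:bar}), $C$ is a wild bimodule, a contradiction.
\end{proof}

\section{Two-step extensions and minimal ditalgebras}

We recall from \cite{BSZ} what is needed to state and apply the classical
reduction theorem.

\begin{remark}\label{R:dit}
A \emph{ditalgebra} $\cA$ is a graded tensor algebra with a differential
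$\delta$. Let $A$ and $V$ be its components of degrees $0$ and $1$. The objects
of $\cA\Mod$ are the $A$-modules. A morphism $f=(f^0,f^1):N\to N'$ consists of a
linear map $f^0$ and an $A$-$A$-bimodule map $f^1:V\to\Hom_k(N,N')$ such that
$af^0-f^0a=f^1(\delta a)$ for $a\in A$. The composition is given by
$(gf)^0=g^0f^0$ and
$$(gf)^1(v)=g^0f^1(v)+g^1(v)f^0+\textstyle\sum g^1(v')f^1(v''),
\quad\text{where }\delta v=\sum v'v''.$$
The embedding $L_\cA:A\Mod\to\cA\Mod$ sends $g$ to $(g,0)$. The endolength of an
$\cA$-module is computed with each endomorphism $f$ acting as $f^0$. We call
$\cA$ \emph{wild} if, for some $A$-$\free$-bimodule $C$ which is free of finite
rank over $\free$, the functor $L_\cA(C\otimes_{\free}-)$ sends non-isomorphic
indecomposables of $\free\Mod$ to non-isomorphic indecomposables. Two kinds of
ditalgebras occur below.

(1) Take the path algebra of a finite quiver with solid arrows, of degree $0$,
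and dashed arrows, of degree $1$, and let $\delta$ vanish on the trivial paths.
Suppose that the arrows of each kind can be ordered so that the differential of
an arrow involves, among the arrows of its own kind, only earlier ones. Such a
ditalgebra is \emph{seminested}, in the sense of \cite[\S23]{BSZ}.

(2) In a \emph{minimal ditalgebra} $\cB$, the degree zero part $B$ is a finite
product of rational algebras and copies of $k$, and $\delta(B)=0$. The degree one
part is freely generated by finitely many dashed arrows between the factors of
$B$, ordered as in (1). So a morphism $f:N\to N'$ is a $B$-morphism $f^0$ together
with an arbitrary linear map $f^1(v)$, between the appropriate components of $N$
and $N'$, for each dashed arrow $v$. This has two consequences.
\begin{enumerate}
\item[(a)] An endomorphism $f$ with $f^0=0$ is nilpotent. Indeed, if $f^1$
vanishes on the first $r$ arrows, then $(ff)^1$ vanishes on the first $r+1$. Thus
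(\ref{R:bar}) applies to $L_\cB$, with $\bar f=f^0$.
\item[(b)] A morphism $f:N\to N'$ with $f^0=0$ factors through $(p,0)$ for every
surjective $B$-morphism $p:N''\to N'$. Indeed, we can lift each $f^1(v)$.
\end{enumerate}
\end{remark}

\begin{theorem}[Drozd, Crawley-Boevey]\label{T:classical}
Let $\cA$ be a seminested ditalgebra which is not wild, and let $d\in\mathbb N$.
There are a minimal ditalgebra $\cB$ and a full and faithful $k$-linear functor
$F:\cB\Mod\to\cA\Mod$ such that:
\begin{enumerate}
\item $FL_\cB\cong L_\cA(P\otimes_B-)$, for an $A$-$B$-bimodule $P$ which is
finitely generated projective over $B$;
\item every $\cA$-module of endolength at most $d$ is isomorphic to $F(N)$, for a
$\cB$-module $N$ of finite endolength.
\end{enumerate}
\end{theorem}

This is \cite[(28.22)]{BSZ}, applied to a module regarded as a bimodule over its
endomorphism algebra. Item 1 holds for all reduction functors, see
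\cite[\S22]{BSZ}. The original sources are \cite{D}, \cite{CB1}, and
\cite[(2.13)]{CB2}.

For the rest of this section, fix $X,Y\in\Lambda\fmod$ with
$\Hom_\Lambda(X,Y)=0$. Let $\cE(X,Y)$ be the full subcategory of $\Lambda\Mod$ of
the modules which have a submodule in $\Add X$ with quotient in $\Add Y$.

\begin{proposition}\label{P:dit}
There are a seminested ditalgebra $\cA$ and an equivalence
$\Psi:\cA\Mod\to\cE(X,Y)$ such that $\Psi L_\cA\cong\Psi(A)\otimes_A-$, the right
$A$-module $\Psi(A)$ is finitely generated projective, and
$\Endol(N)\leq\Endol(\Psi N)$ for all $N$.
\end{proposition}

\begin{proof}
We may assume that $U:=X\oplus Y$ is a sum of pairwise non-isomorphic
indecomposables $U_1,\dots,U_m$, each contained in $X$ or in $Y$. Let
$e_1,\dots,e_m$ be the projections, and let $\rho:\Lambda\to\End_k(U)$ be the
action. The subalgebra
$$K:=\begin{pmatrix}\End_\Lambda(X)&\Hom_k(Y,X)\\0&\End_\Lambda(Y)\end{pmatrix}
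\subseteq\End_k(U)$$
is the direct sum of $\bigoplus_jke_j$ and its radical $J$. The
finite-dimensional space $E$ of all derivations $\Lambda\to\Hom_k(Y,X)$ is a
$K$-$K$-bimodule under composition in $\End_k(U)$, and $r\rho-\rho r\in E$ for
$r\in K$.

Choose bases $\{\epsilon_a\}$ of $E$ and $\{r_v\}$ of $J$ which consist of
elements of the spaces $e_jEe_l$ and $e_jJe_l$, and which are adapted to the
filtrations $\{\sum_{s+s'=t}J^sEJ^{s'}\}_t$ and $\{J^t\}_t$. Form the quiver with
points $1,\dots,m$, a solid arrow $a:l\to j$ for each $\epsilon_a\in e_jEe_l$,
and a dashed arrow $v:l\to j$ for each $r_v\in e_jJe_l$. With second tensor
factors in its path algebra, put
$$\theta:=\rho\otimes1+\textstyle\sum_a\epsilon_a\otimes a,\qquad
\omega:=\sum_vr_v\otimes v.$$
Let $\delta$ vanish on the trivial paths, and define it on the arrows by
comparing the coefficients of $\epsilon_a$ and of $r_v$ in
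\begin{equation}\tag{$*$}
\delta\theta=\omega\theta-\theta\omega,\qquad\delta\omega=\omega^2,
\end{equation}
where $\delta$ acts on the second factor. The graded Leibniz rule gives
$\delta^2\omega=\omega^3-\omega^3=0$ and
$\delta^2\theta=\omega^2\theta-\omega(\delta\theta)-(\delta\theta)\omega
-\theta\omega^2=0$. Multiplication by $J$ raises the degree in both filtrations.
So, ordering the arrows by this degree, we get a ditalgebra $\cA$ as in
(\ref{R:dit})(1).

For an $A$-module $N=\bigoplus_jN_j$, let $\Psi N:=\bigoplus_jU_j\otimes N_j$,
with $\Lambda$ acting through $\theta$. By (\ref{R:standard})(2), these are, up to
isomorphism, all the objects of $\cE(X,Y)$. Since $\Hom_\Lambda(X,Y)=0$, a
$\Lambda$-morphism $\Psi N\to\Psi N'$ is block triangular, with $\Lambda$-linear
diagonal blocks. So it has a unique expression
$$\textstyle\sum_je_j\otimes f^0_j+\sum_vr_v\otimes f^1(v),$$
with linear maps $f^0_j:N_j\to N'_j$ and $f^1(v):N_l\to N'_j$ for $v:l\to j$. By
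the first equation in $(*)$, a map of this form commutes with $\theta$ iff
$af^0-f^0a=f^1(\delta a)$ for all solid arrows $a$. By the second, such maps
compose by the rule of $\cA\Mod$. Hence $\Psi$ is an equivalence, and
$\Psi L_\cA$ is the tensor product with $\Psi(A)=\bigoplus_jU_j\otimes e_jA$.

Finally, the subspaces $\bigoplus_je_jJ^tU\otimes N_j$ form a finite filtration
of $\Psi N$ which is stable under its endomorphisms. The factors are sums of
copies of the spaces $N_j$, on which $f$ acts as $f_j^0$, and every $N_j$ occurs.
This gives the inequality.
\end{proof}

\begin{corollary}\label{C:minimal}
Suppose that $\cE(X,Y)$ has no wild bimodule, and let $d\in\mathbb N$. There are
a minimal ditalgebra $\cB$, a full and faithful functor
$\Phi:\cB\Mod\to\cE(X,Y)$, and a $\Lambda$-$B$-bimodule $T$, finitely generated
projective over $B$, with $\Phi L_\cB\cong T\otimes_B-$. They satisfy:
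\begin{enumerate}
\item each $M\in\cE(X,Y)$ of endolength at most $d$ is isomorphic to
$T\otimes_BN$ for a $B$-module $N$ of finite endolength, which is indecomposable,
or finite-dimensional, whenever $M$ is;
\item $T\otimes_B-$ preserves isoclasses and indecomposability;
\item if $\Gamma=Be$ is a rational factor of $B$, then $Te$ is free over $\Gamma$,
and its rank is the endolength of $Te\otimes_\Gamma k(x)$.
\end{enumerate}
\end{corollary}

\begin{proof}
If a bimodule $C$ made $\cA$ wild, then $\Psi(A)\otimes_AC$ would be a wild
bimodule for $\cE(X,Y)$, because projective $\free$-modules are free \cite{Cohn}.
So (\ref{T:classical}) applies. Put $\Phi:=\Psi F$ and $T:=\Psi(A)\otimes_AP$.

A module has the same endolength over $\cB$ as over $B$. For each factor $Be$ of
$B$, the module $Te$ is free over the principal ideal domain $Be$, and it is
non-zero since $\Phi$ is faithful. This gives 1, and 2 follows from
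(\ref{R:dit})(a). By (\ref{R:dit})(a) again, the endomorphism algebra of
$Te\otimes_\Gamma k(x)$ is the direct sum of $k(x)$, acting on the second factor,
and a nil ideal. Its simple module therefore has dimension one over $k(x)$, which
gives 3.
\end{proof}

\section{On almost split sequences}

\begin{remark}\label{R:ass}
Let $M\in\F_i$ be indecomposable and let $0\neq\xi\in\Ext^1_\Lambda(M,M)$. Then
$\xi$ is \emph{almost split in $\F_i$} if $\xi f=0$ for each non-retraction
$f:N\to M$ in $\F_i$, and $g\xi=0$ for each non-section $g:M\to N$ in $\F_i$.
As usual, the first condition implies the second. Indeed, if $g\xi\neq0$, the
epimorphism of $g\xi$ factors through that of $\xi$, so $\xi=g'g\xi$ for some
$g':N\to M$. Then $g'g$ is not nilpotent, so it is invertible.
\end{remark}

The first condition can be tested on modules of bounded dimension.

\begin{lemma}\label{L:test}
Given $i$ and $d$, there is $d'\geq d$ with the following property. If
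$M\in\F_i$ is indecomposable and $\dim_kM\leq d$, then each non-retraction
$N\to M$ in $\F_i$ factors through a non-retraction $N_1\to M$ in $\F_i$ with
$\dim_kN_1\leq d'$.
\end{lemma}

\begin{proof}
Each non-retraction factors through the minimal right almost split morphism
$W\to M$ of $\Lambda\fmod$, and
$\dim_kW\leq d+\dim_kD\mathrm{Tr}M\leq d+d(\dim_k\Lambda)^2$. So it suffices to
show that any $g:N\to W$ with $N\in\F_i$ factors through a module of $\F_i$ whose
dimension is bounded in terms of $i$ and $\dim_kW$.

We use induction on $i$, the case $i=0$ being trivial. The restriction of $g$ to
$N^\circ$ factors through a morphism $N^\circ\to L$, where $L\in\F_{i-1}$ has
bounded dimension. Hence $g$ factors through the middle term of the pushout
$0\to L\to H\to N/N^\circ\to0$. Write
$N/N^\circ=\bigoplus_{u\in\cP_i}\Delta_u\otimes V_u$. The class of this extension
is a family of linear maps $V_u\to\Ext^1_\Lambda(\Delta_u,L)$. Splitting off
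their kernels, we get $H=H_1\oplus H_2$, where $H_1\in\F_i$ has bounded dimension
and $H_2\in\Add D_i$. Any morphism $H_2\to W$ factors through the evaluation
$D_i\otimes\Hom_\Lambda(D_i,W)\to W$, whose domain also has bounded dimension.
\end{proof}

Let $\Gamma$ be a rational algebra, and let $\lambda\in k$ be such that
$x-\lambda$ is not invertible in $\Gamma$. Put $S_m:=\Gamma/(x-\lambda)^m$. Let
$\iota:S_m\to S_{m+1}$ be the multiplication by $x-\lambda$, and let
$\pi:S_{m+1}\to S_m$ be the projection. As $\lambda$ and $m\geq1$ vary, the almost
split sequences of $\Gamma\fmod$ are the sequences
\begin{equation}\tag{$**$}
0\to S_m\xrightarrow{(\iota,\pi)^t}S_{m+1}\oplus S_{m-1}
\xrightarrow{(\pi,-\iota)}S_m\to0.
\end{equation}
For a $\Lambda$-$\Gamma$-bimodule $Z$, we write
$Z(\lambda,m):=Z\otimes_\Gamma S_m$.

\begin{lemma}\label{L:tube}
In the situation of (\ref{C:minimal}), assume that $\cE(X,Y)\subseteq\tF_i$. Fix
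a rational factor $\Gamma$ of $B$ and $\lambda$ as above. Put $M_m:=\Phi(S_m)$,
and let $\xi_m\in\Ext^1_\Lambda(M_m,M_m)$ be the image of $(**)$ under
$\Phi L_\cB$. Then:
\begin{enumerate}
\item $\xi_m\neq0$, and $\xi_mf=0$ for each non-retraction $f:\Phi(N)\to M_m$
with $N$ finite-dimensional;
\item if $\xi_1$ is almost split in $\F_i$, then so is every $\xi_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We identify the morphisms of $\cB\Mod$ with their images under $\Phi$.

(1): If $s$ were a splitting of $\xi_m$, then $s^0$ would split $(**)$. Write
$f=(f^0,0)+(0,f^1)$. By (\ref{R:dit})(a), $f^0$ is not a retraction, so the first
summand factors through the epimorphism of $\xi_m$. The second one does by
(\ref{R:dit})(b).

(2): Let $m>1$ and assume that $\xi_1,\dots,\xi_{m-1}$ are almost split. By (1)
and (\ref{R:ass}), it suffices to show that $f:N\to M_m$ factors through
$\pi:M_{m+1}\to M_m$ whenever $N\in\F_i$ is indecomposable and isomorphic to no
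$M_j$. Consider
$$\eta:\quad0\to M_1\to M_{m+1}\xrightarrow{\ \pi\ }M_m\to0,$$
and suppose that $\eta f\neq0$. The monomorphism of $\eta f$ then factors through
that of $\xi_1$, so $\xi_1=\eta fs_1$ for some $s_1:M_1\to N$.

No morphism $s_j:M_j\to N$ is a section. So, for $j=1,\dots,m-1$, we can write
successively $s_j=s_{j+1}\iota+t_j\pi$. Since $\pi\iota^{j-1}:M_1\to M_{j-1}$ is
zero, we obtain $s_1=s_m\iota^{m-1}$. The endomorphism $h:=fs_m$ of $M_m$ is not
invertible. Hence $h^0$ is not invertible, and it kills the socle of $S_m$. Thus
$fs_1=h\iota^{m-1}$ satisfies $(fs_1)^0=0$, and it factors through $\pi$ by
(\ref{R:dit})(b). This gives $\xi_1=\eta fs_1=0$, a contradiction.
\end{proof}

\section{Generic modules and one-parameter families}

\begin{definition}\label{D:family}
A \emph{family for $\F_i$} is a $\Lambda$-$\Gamma$-bimodule $Z$, with $\Gamma$ a
rational algebra, such that:
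\begin{enumerate}
\item $Z$ is free over $\Gamma$, of finite rank equal to the endolength of
$G_Z:=Z\otimes_\Gamma k(x)$;
\item $Z\otimes_\Gamma-$ maps $\Gamma\Mod$ into $\tF_i$ and preserves isoclasses
and indecomposability;
\item $Z\otimes_\Gamma-$ sends each sequence $(**)$ to an almost split sequence
of $\F_i$.
\end{enumerate}
\end{definition}

Notice that $G_Z$ is generic. To \emph{localize} $Z$ is to replace it by
$Z\otimes_\Gamma\Gamma_g$, with $0\neq g\in\Gamma$. This keeps each of the three
properties and the module $G_Z$. It discards finitely many values of $\lambda$,
and hence only finitely many modules $Z(\lambda,m)$ of each dimension.

\begin{proposition}\label{P:induction}
Suppose that $\tF(\Delta)$ has no wild bimodule. For all $i$ and $d$, there is a
finite set $\cZ(i,d)$ of families for $\F_i$ such that:
\begin{enumerate}
\item the modules $G_Z$, with $Z\in\cZ(i,d)$, represent without repetition the
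isoclasses of generic modules in $\tF_i$ of endolength at most $d$;
\item almost every indecomposable of $\F_i$ of dimension at most $d$ is
isomorphic to some $Z(\lambda,m)$ with $Z\in\cZ(i,d)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\cZ(0,d):=\emptyset$. Let $i\geq1$, and assume the statement for $i-1$ and
every $d$.

\medskip
\noindent\emph{Step 1: After localization, any family $Z$ for $\F_{i-1}$ is a
family for $\F_i$ and satisfies $\Ext^1_\Lambda(D_i,Z\otimes_\Gamma N)=0$ for all
$N\in\Gamma\Mod$.}

\smallskip
Take a resolution $P_\bullet$ of $D_i$ by finite-dimensional projectives. The
group in question is $H^1(\Hom_\Lambda(P_\bullet,Z)\otimes_\Gamma N)$, and
$\Hom_\Lambda(P_\bullet,Z)$ is a complex of free $\Gamma$-modules of finite rank.
Localize so that the cokernels of its first two differentials are free. Then
there is $r\geq0$ such that $\Ext^1_\Lambda(D_i,Z\otimes_\Gamma N)\cong N^r$ for
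all $N$. The modules $Z(\lambda,1)$ are infinitely many non-isomorphic
indecomposables of $\F_{i-1}$ of the same dimension, so $r=0$ by
(\ref{P:finite}).

Let $\xi\in\Ext^1_\Lambda(M,M)$ be the image of $(**)$, and let $f:N\to M$ be a
non-retraction in $\F_i$. The restriction of $f$ to $N^\circ$ is a non-retraction
in $\F_{i-1}$, so $\xi f$ restricts to zero in $\Ext^1_\Lambda(N^\circ,M)$. Since
$\Ext^1_\Lambda(N/N^\circ,M)=0$, we get $\xi f=0$. Thus $\xi$ is almost split in
$\F_i$.

\medskip
Now fix $d$ and take $d'$ as in (\ref{L:test}). Let $X$ be the direct sum of
representatives of the indecomposables $L\in\F_{i-1}$ with $\dim_kL\leq d'$ and
$\Ext^1_\Lambda(D_i,L)\neq0$. By (\ref{P:finite}), $X$ is finite-dimensional. We
have $\Hom_\Lambda(X,D_i)=0$, and $\cE(X,D_i)$ consists of the modules
$M\in\tF_i$ with $M^\circ\in\Add X$.

\medskip
\noindent\emph{Step 2: If $M\in\tF_i$ is indecomposable, $M\notin\tF_{i-1}$, and
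$\Endol(M)\leq d'$, then $M\in\cE(X,D_i)$.}

\smallskip
Since $M^\circ$ is stable under $\End_\Lambda(M)$, its endolength is at most
$d'$. So it is a direct sum of indecomposables $L\in\tF_{i-1}$ of endolength at
most $d'$. If one of them had $\Ext^1_\Lambda(D_i,L)=0$, the projection
$M^\circ\to L$ would extend to $M$. Then $L$ would be a summand of $M$, and
$M=L\in\tF_{i-1}$. Hence $\Ext^1_\Lambda(D_i,L)\neq0$ for each $L$. By Step 1 and
the induction hypothesis, $L$ is not generic. Thus $\dim_kL=\Endol(L)\leq d'$,
and $L$ is a summand of $X$.

\medskip
Apply (\ref{C:minimal}) to $\cE(X,D_i)$ and $d'$, to obtain $B$, $\Phi$, and $T$.

\medskip
\noindent\emph{Step 3: If $\Gamma=Be$ is a rational factor of $B$ and $Z:=Te$ has
rank at most $d$, then a localization of $Z$ is a family for $\F_i$.}

\smallskip
The first two conditions of (\ref{D:family}) hold by (\ref{C:minimal}). Discard
the finitely many $\lambda$ for which $Z(\lambda,1)$ is a summand of $X$. For any
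remaining $\lambda$, the module $M:=Z(\lambda,1)$ has dimension at most $d$, and
$M^\circ\neq M$. By (\ref{L:tube})(2), (\ref{R:ass}), and (\ref{L:test}), we only
have to show that $\xi_1f=0$ for each non-retraction $f:N\to M$, where $N\in\F_i$
is indecomposable of dimension at most $d'$.

If $N\notin\F_{i-1}$, then $N$ is in the essential image of $\Phi$ by Step 2, and
(\ref{L:tube})(1) applies to $f$. If $N\in\F_{i-1}$, then $f$ factors through the
proper inclusion $M^\circ\to M$. Since $M^\circ\in\Add X$ has dimension at most
$d$, it is in the essential image of $\Phi$, and (\ref{L:tube})(1) applies to this
inclusion.

\medskip
\noindent\emph{Step 4: Conclusion.}

\smallskip
Let $\cZ(i,d)$ consist of the members of $\cZ(i-1,d)$, localized as in Step 1,
and the families of Step 3. The generic modules of the latter are pairwise
non-isomorphic by (\ref{C:minimal})(2). None of them lies in $\tF_{i-1}$, because
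an object of $\cE(X,D_i)$ which lies in $\tF_{i-1}$ belongs to $\Add X$.

It remains to account for the indecomposables $M\in\tF_i$ outside $\tF_{i-1}$
with $\Endol(M)\leq d$. By Step 2, $M\cong T\otimes_BN$, where $N$ is an
indecomposable of finite endolength over one factor $Be$ of $B$. The factors
$Be=k$ give finitely many modules $M$, all finite-dimensional. If $Be$ is
rational, Fitting's lemma shows that each $x-\lambda$ acts on $N$ nilpotently or
bijectively. So $N$ is some $Be/(x-\lambda)^m$ or is $k(x)$. In both cases the
rank of $Te$ is at most $\Endol(M)\leq d$, so $Te$ was considered in Step 3. Both
assertions follow.
\end{proof}

\noindent{\bf Proof of (\ref{T:realization}) and (\ref{T:main}).}

\smallskip
\noindent(1): \emph{If $\F(\Delta)$ is wild, it is not tame.} This is the usual
dimension count. The one-dimensional $\free$-modules give an algebraic family
$\{C_p\}_{p\in k^2}$ of non-isomorphic indecomposables of $\F(\Delta)$, of some
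dimension $r$. Let $Z$ be a bimodule which is free of rank $r$ over a rational
algebra. The pairs $(p,\lambda)$ with $C_p\cong Z(\lambda,1)$ form a
constructible set, namely the projection of the variety of triples
$(p,\lambda,g)$ with $g\in\mathrm{GL}_r(k)$ an isomorphism between these modules.
Since $\lambda$ determines $p$, this set has dimension at most one. So finitely
many $Z$ cannot account for almost all $p\in k^2$.

\smallskip
\noindent(2): \emph{If $\tF(\Delta)$ has a wild bimodule $C$, then $\F(\Delta)$ is
wild and is not generically tame.} It is wild by the Krull--Schmidt theorem. For
$\lambda\in k$, let $N_\lambda$ be the $\free$-module $k(x)$ with $y$ acting as
$\lambda$. The modules $C\otimes_{\free}N_\lambda$ are non-isomorphic
indecomposables. The field $k(x)$ acts on them by endomorphisms, and their
dimension over $k(x)$ is the rank of $C$. So they are generic of bounded
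endolength.

\smallskip
\noindent(3): \emph{If $\tF(\Delta)$ has no wild bimodule, then $\F(\Delta)$ is
generically tame and tame, and the conclusion of (\ref{T:realization}) holds.}
The first and last claims are contained in (\ref{P:induction})(1), with $i=n$.
Tameness follows from (\ref{P:induction})(2). Indeed,
$Z(\lambda,m)\cong Z^{[m]}(\lambda,1)$ for the bimodule
$Z^{[m]}:=Z\otimes_\Gamma\Gamma[t]/(t^m)$, where $x$ acts on $\Gamma[t]/(t^m)$ as
$x+t$ from the left and as $x$ from the right.

\smallskip
Together, (1)--(3) prove (\ref{T:realization}) and the equivalences in
(\ref{T:main}).

\smallskip
\noindent(4): \emph{The last assertion of (\ref{T:main}).} Fix $d$ and a generic
module $G$ for $\F(\Delta)$ with $\Endol(G)\leq d$. By (\ref{P:induction})(2),
there is $Z\in\cZ(n,d)$, over some $\Gamma$, such that infinitely many of the
modules $Z_G(\mu,1)$ have the form $Z(\lambda,m)$. The almost split sequence
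ending at $Z_G(\mu,1)$ has an indecomposable middle term, so $m=1$.

Consider the variety of triples $(\mu,\lambda,g)$, where $g$ is an isomorphism
$Z_G(\mu,1)\to Z(\lambda,1)$. Infinitely many $\mu$ occur, and $\mu$ and
$\lambda$ determine each other. So both are non-constant on some irreducible
component. In particular, all but finitely many $\lambda$ occur. Over the
function field $K$ of this component, $g$ is an isomorphism
$Z_G\otimes_{\Gamma_G}K\cong Z\otimes_\Gamma K$. As $\Lambda$-modules, the two
sides are direct sums of copies of $G$ and of $G_Z$. Hence $G\cong G_Z$ by
Azumaya's theorem \cite[(12.6)]{AF}.

Finally, $Z_G(\mu,1)\cong Z(\lambda,1)$ implies $Z_G(\mu,m)\cong Z(\lambda,m)$
for all $m$, as we see by comparing the middle terms of the almost split
sequences and using induction. Thus, for all but finitely many $\lambda$, every
$Z(\lambda,m)$ has the form $Z_G\otimes_{\Gamma_G}N$ with $N$ indecomposable. As
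$G$ varies, $Z$ runs through the whole of $\cZ(n,d)$, by (\ref{P:induction})(1).
The assertion now follows from (\ref{P:induction})(2).\hfill$\square$

\end{document}
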